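\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\QE}{\mathcal{QE}}
\newcommand{\gta}{\mathfrak{a}}
\newcommand{\gtm}{\mathfrak{m}}
\newcommand{\gtp}{\mathfrak{p}}
\newcommand{\gtq}{\mathfrak{q}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\wh}{\widehat}
\newcommand{\longto}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\begin{document}

\title[A short proof of functorial desingularization over $\bfQ$]
{A short proof of functorial strong desingularization of quasi-excellent schemes over $\bfQ$}
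\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Temkin's theorem that generically reduced noetherian quasi-excellent schemes of characteristic zero can be resolved by blowing up regular centers, functorially for all regular morphisms. As in the original proof, desingularization of varieties is taken as given. The other ingredients are Popescu's theorem and standard commutative algebra.
\end{abstract}

\keywords{Resolution of singularities, quasi-excellent schemes, functoriality, algebraization}

\maketitle

\section{Introduction}

\subsection{Motivation}

\subsubsection{Earlier work}
Hironaka \cite{Hir} resolved the singularities of schemes of finite type over local quasi-excellent (or \emph{qe}) $\bfQ$-algebras. Temkin treated all noetherian qe schemes over $\bfQ$ in \cite{Tem08}. In \cite{Tem12} he showed that one can do this by blowing up regular centers, compatibly with all regular morphisms. His proof is a reduction to varieties, for which the result is due to Bierstone and Milman \cite{BM97,BM08}, with complements in \cite{BMT}. The same method was extended to boundaries and to the embedded case in \cite{Tem18}.

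There is now a second approach to qe schemes, through weighted blow ups; see McQuillan \cite{McQ}, Temkin \cite{Tem25} and W{\l}odarczyk \cite{Wl}. It passes through stacks, and after normalization and destackification it yields a functorial projective resolution \cite[Th.~1.6]{Wl}. These results do not present the resolution of a singular scheme as a sequence of ordinary blow ups with regular centers. For that statement, the proofs we know all follow \cite{Tem12}.

\subsubsection{The goal}
The reduction in \cite{Tem12} is laborious at two places. One has to show that the desingularization of a formal variety does not depend on its algebraization, and one has to run an induction on codimension in which the sequence built so far is repeatedly rewritten. Our goal is to replace both by short arguments.

\subsection{Main result}

\subsubsection{The statement}
We prove \cite[Th.~1.2.1]{Tem12} in full. In particular, the schemes may have embedded components, may be non-catenary, and may have infinite dimension.

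\begin{theor}\label{mainth}
One can assign to each generically reduced noetherian qe scheme $X$ over $\bfQ$ a blow up sequence $\calF(X)\colon X_n\longto X_0=X$ so that:

(i) every center lies over the singular locus of $X$;

(ii) every center is regular;

(iii) $X_n$ is regular;

(iv) for every regular morphism $X'\to X$ between such schemes, deleting the empty blow ups from $\calF(X)\times_XX'$ gives $\calF(X')$.
\end{theor}

\subsection{Overview}

\subsubsection{The input}
We quote two substantial results, both stated in \S\ref{quotesec}. The first is a functorial desingularization $\calF_\bfQ$ of varieties over $\bfQ$, which is also the starting point of \cite{Tem12}. The second is Popescu's theorem on regular homomorphisms, which is not used there. In return, we need neither Elkik's theorems, nor the lifting theorem of Gabber--Ramero, nor Andr\'e's localization of formal smoothness, nor quasi-excellence of adic completions. Formal schemes do not occur in the proofs, and no result of \cite{Tem08} or \cite{Tem12} is used.

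We keep Temkin's division into two stages. First $\calF_\bfQ$ is extended to schemes with small singular locus by algebraizing their completions. Then the general case is reached by localization, an idea that goes back to \cite{Hir}.

\subsubsection{Extending $\calF_\bfQ$}
Assume that $X_\sing$ is a variety. In \S\ref{algsec} we show that the completion of $X$ along $X_\sing$ is locally algebraizable, so that it has a regular morphism to a $\bfQ$-variety. The method, approximation followed by Newton's iteration, is classical. It is that of Artin's theorem on isolated singularities \cite[Th.~3.8]{Art} and of the algebraization of rig-smooth algebras in \cite[Th.~7]{Elk} and \cite[Tag 0GAT]{Stacks}; see also \cite{GZ}. We work over a field rather than over an adic base and allow all coordinates to move. Consequently, we do not need the principal ideal of definition required in \cite{Tem12}.

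The main observation is Proposition~\ref{compprop}: two regular morphisms from a local scheme to a $\bfQ$-variety pull $\calF_\bfQ$ back to the same sequence. It follows in a few lines from Popescu's theorem and replaces \cite[\S\S3.2--3.3]{Tem12}. For varieties and their localizations and henselizations, independence of this kind was obtained by limit arguments in \cite[\S7]{BMT}. The resulting functor $\calG$ involves no auxiliary divisor, so the questions of \cite[Rem.~3.4.2]{Tem12} do not arise.

\subsubsection{Constructing $\calF$}
In \S\ref{fsec} we apply $\calG$ over the generic points of the part of $X$ that is still unresolved, take the closures of the centers, and resolve each closure before blowing it up. The last device is taken from \cite[\S4.3]{Tem12}. There the closures are resolved one codimension at a time, by inserting blow ups into an existing sequence. Here they are resolved completely, by recursion. Since no divisor has to be created either, blow ups are only ever appended, and codimension plays no role.

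\section{Setup}

\subsection{Schemes and morphisms}

\subsubsection{Conventions}
All schemes are noetherian and defined over $\bfQ$. The class of generically reduced qe schemes is denoted $\QE$. A \emph{variety} is a scheme of finite type over some field. A \emph{$\bfQ$-variety} is a generically reduced separated scheme of finite type over $\bfQ$. Closed subsets carry the reduced structure. We write $X_\sing$ for the set of non-regular points of $X$, and $\wh X_x=\Spec(\wh\calO_{X,x})$ for $x\in X$.

\subsubsection{Regular morphisms and quasi-excellence}
A morphism is \emph{regular} if it is flat with geometrically regular fibers. We use the following facts freely; see \cite[$\rm IV_2$, \S\S6.8, 7.8]{EGA} and \cite[\S\S23, 32]{Mat}. Regular morphisms are stable under composition and under base change of finite type. If $h\colon X'\to X$ is regular, then $X'_\sing=h^{-1}(X_\sing)$, and $X'$ is reduced or generically reduced whenever $X$ is. Fields are qe, and quasi-excellence passes to localizations and to schemes of finite type. The singular locus of a qe scheme is closed. If $A$ is a qe ring, then the homomorphism from $A$ to its completion along any ideal is regular.

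\subsubsection{The Jacobian criterion}
We recall a case of Nagata's criterion together with its proof.

\begin{lem}\label{jaclem}
Let $K$ be a field of characteristic zero and $\gtq$ a prime ideal of $Q=K[[x_1,\dots,x_n]]$. Then the partial derivatives induce an injection $\gtq Q_\gtq/\gtq^2Q_\gtq\to k(\gtq)^n$.
\end{lem}
\begin{proof}
The ring $Q/\gtq$ is finite over a power series subring $K[[z_1,\dots,z_d]]$, and the source of our map has dimension $n-d$. A vector $v$ orthogonal to the image defines a derivation $\sum v_j\partial/\partial x_j\colon Q/\gtq\to k(\gtq)$. If it kills all $z_i$, then it kills $K[[z]]$ by the chain rule, hence it kills $Q/\gtq$ by separability, and $v=0$. So the image has codimension at most $d$.
\end{proof}

\subsubsection{Cotangent homology}\label{cotsec}
Given a morphism $\phi\colon Z\to Y$ and a point of $Z$ with values in a field $\kappa$, let $H_i(\phi)=H_i(Z/Y)$ be the $i$-th homology of $\mathbf L_{Z/Y}\otimes^{\mathbf L}\kappa$, where $\mathbf L_{Z/Y}$ is the cotangent complex. We use only its basic properties \cite{And,Ill}. A composition has a Jacobi--Zariski exact sequence, and a morphism $\phi$ of finite type is smooth at the given point if and only if $H_1(\phi)=0$.

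Assume that $Z$ is local with closed point $\Spec(\kappa)$, and let $y\in Y$ be the image of this point. We call $\phi$ \emph{formally smooth} if it is flat and the fiber $Z_y$ is regular. In this case
\begin{equation}\label{vanish}
H_i(\phi)=0\quad\text{for all } i\ge1.
\end{equation}
Indeed, $H_i(\phi)=H_i(Z_y/k(y))$ by flatness, and there is an exact sequence
$$H_{i+1}(\kappa/Z_y)\to H_i(Z_y/k(y))\to H_i(\kappa/k(y)).$$
The left term vanishes because the closed point of $Z_y$ is cut out by a regular sequence, and the right term vanishes because $\kappa/k(y)$ is separable.

\subsection{Blow up sequences}

\subsubsection{Equality and equivalence}
A \emph{blow up sequence} $\sigma\colon X_n\longto X_0=X$ consists of closed subschemes $V_i\subseteq X_i$ for $0\le i<n$, called its centers, and the blow ups $X_{i+1}\to X_i$ along them. We call $X_n$ its source. Centers may be empty. We write $\sigma=\tau$ if two sequences have the same length and, step by step, the same centers. We write $\sigma\sim\tau$ if this holds after deleting the empty blow ups.

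Base change of all $X_i$ and $V_i$ along a flat morphism $h\colon X'\to X$ gives a blow up sequence $h^*\sigma$, also written $\sigma|_{X'}$. By faithful flatness, equality of two sequences can be checked over the schemes $\wh X_x$, and so can regularity of the centers and of the source.

\subsubsection{Desingularizations}\label{dessec}
A sequence is \emph{$T$-supported} if its centers lie over the subset $T\subseteq X$. Let $X$ be in $\QE$ and let $\sigma$ be $X_\sing$-supported. Neither $X_\sing$ nor an exceptional divisor contains a generic point of the ambient scheme. Hence each $X_i\to X$ is birational and each $X_i$ is in $\QE$. If, moreover, the centers and the source are regular, then $\sigma$ is a \emph{strong desingularization}. Strong desingularizations pull back to strong desingularizations under regular morphisms.

\subsection{The two quoted theorems}\label{quotesec}

\subsubsection{Desingularization of $\bfQ$-varieties}
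The following is the theorem of Bierstone--Milman \cite{BM97,BM08}. In this form, with no restriction on relative dimensions, it is a special case of \cite[Ths.~1.1 and 6.1]{BMT}.

\begin{theor}\label{varth}
One can assign to each $\bfQ$-variety $Y$ a strong desingularization $\calF_\bfQ(Y)$ without empty blow ups so that $p^*\calF_\bfQ(Y)\sim\calF_\bfQ(Y')$ for every smooth morphism $p\colon Y'\to Y$ of $\bfQ$-varieties.
\end{theor}

If $p$ is surjective then no center becomes empty, so $p^*\calF_\bfQ(Y)=\calF_\bfQ(Y')$.

\subsubsection{Popescu's theorem}
See \cite{Pop} or \cite[Tag 07GC]{Stacks} for the next result.

\begin{theor}\label{popth}
Let $A\to B$ be a regular homomorphism of noetherian rings. Then any $A$-homomorphism from a finitely generated $A$-algebra to $B$ factors through a smooth $A$-algebra.
\end{theor}

Its standard consequence is Artin approximation.

\begin{cor}\label{artcor}
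Let $P$ be a finitely generated algebra over a field, $\wh P$ its completion along an ideal $\gta$, and $N\ge1$. Assume that a finite system of polynomial equations over $P$ has a solution in $\wh P$. Then there are an \'etale $P$-algebra $P'$ with $\gta$-adic completion $\wh P$ and a solution in $P'$ that is congruent to the given one modulo $\gta^N\wh P$.
\end{cor}
\begin{proof}
By Theorem~\ref{popth}, the given solution is the image of a solution in a smooth $P$-algebra $E$ under some $E\to\wh P$. By smoothness, $E\to P/\gta^N$ lifts to $E\to P'$ for an \'etale $P$-algebra $P'$ with $P'/\gta^NP'=P/\gta^N$; see \cite[Tag 07M7]{Stacks}.
\end{proof}

\section{Extending $\calF_\bfQ$ to small schemes}

We call $X$ in $\QE$ \emph{small} if $X_\sing$ is a finite disjoint union of varieties, possibly over different fields. In this section we desingularize small schemes functorially.

\subsection{Algebraization}\label{algsec}

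\subsubsection{Completion along the singular locus}

\begin{prop}\label{algprop}
Let $A$ be a qe $\bfQ$-algebra and $I\subseteq A$ an ideal. Assume that $A/I$ is finitely generated over a field $k$ and that $\Spec(A)$ is regular outside $V(I)$. Then the $I$-adic completion $B$ of $A$ is isomorphic, as a topological ring, to the completion of a finitely generated $k$-algebra $C$ along an ideal.
\end{prop}
\begin{proof}
Extensions of ideals to completions are denoted by the same letters. Since $k/\bfQ$ is separable, $k\to A/I$ lifts to $k\to B$. Choose generators $b_1,\dots,b_l$ of $I$ and lifts $b_{l+1},\dots,b_n\in B$ of generators of the $k$-algebra $A/I$. Let $P=k[x_1,\dots,x_n]$, and let $\wh P$ be its completion along $\gta=(x_1,\dots,x_l)$. Then $x\mapsto b$ identifies $B$ with a quotient $\wh P/J$.

Choose a column $f\in\wh P^r$ of generators of $J$ and a $q\times r$ matrix $R$ over $\wh P$ whose rows generate the relations among them. Let $D=(\partial f_i/\partial x_j)$. Differentiating $Rf=0$ shows that
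$$B^n\stackrel{D}{\longrightarrow}B^r\stackrel{R}{\longrightarrow}B^q$$
is a complex. Here $\Ker R=\Hom_B(J/J^2,B)$, and $D$ is dual to the differential $J/J^2\to B^n$.

\smallskip
\emph{Step 1. A power of $I$ kills $H=\Ker R/\Img D$.}
We must show that $H_\gtp=0$ for each prime $\gtp\not\supseteq I$ of $B$. Choose a maximal ideal $\gtm\supseteq\gtp$. It contains $I$, so $\wh{B_\gtm}$ is a completed local ring of $A$ and is therefore regular outside $V(I)$. Also $\wh{B_\gtm}=Q/JQ$, where $Q$ is the completion of $P$ at a maximal ideal. Thus $Q=K[[x_1-\tau_1,\dots,x_n-\tau_n]]$ with $K/k$ finite and $\tau_j\in K$.

Choose a prime $\gtq\supseteq JQ$ of $Q$ lying over $\gtp$. The ring $O=Q_\gtq/JQ_\gtq$ is regular, so $JQ_\gtq$ is generated by part of a regular system of parameters of $Q_\gtq$. By Lemma~\ref{jaclem}, the differential $J/J^2\otimes_BO\to O^n$ is a split injection. Its dual is surjective, that is, $H\otimes_BO=0$. As $O$ is faithfully flat over $B_\gtp$, we get $H_\gtp=0$.

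\smallskip
\emph{Step 2. Approximation.}
By the Artin--Rees lemma, combined with Step 1 in the case of \eqref{ar1}, there is $c\ge1$ such that for all $m\ge c$
\begin{align}
\Ker R\cap I^mB^r&\subseteq D(I^{m-c}B^n),\label{ar1}\\
\Img R\cap I^mB^q&\subseteq R(I^{m-c}B^r),\label{ar2}\\
J\cap\gta^{c+1}&\subseteq\gta J.\label{ar3}
\end{align}
Apply Corollary~\ref{artcor} to the equation $Rf=0$, with the entries of both $R$ and $f$ as unknowns. We obtain an \'etale $P$-algebra $P'$ with completion $\wh P$, and $R',f'$ with entries in $P'$, such that
$$R'f'=0,\qquad R'\equiv R\ \text{ and }\ f'\equiv f\pmod{\gta^{2c+1}}.$$
Set $C=P'/(f')$. Its $\gta$-adic completion is $\wh P/(f')$.

\smallskip
\emph{Step 3. There is $a\in B^n$ with $a\equiv b\pmod{I^{c+1}}$ and $f'(a)=0$.}
Any $a\equiv b\pmod{I^{c+1}}$ can be substituted into elements of $\wh P$. For such $a$ we have $R'(a)\equiv R$ and $D'(a)\equiv D$ modulo $I^{c+1}$, where $D'$ is the Jacobian matrix of $f'$. Assume that $e=f'(a)$ lies in $I^mB^r$ for some $m\ge2c+1$; this holds for $a=b$.

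Since $R'(a)e=0$, we have $Re\in I^{m+c+1}B^q$. By \eqref{ar2}, $Re=Re_1$ with $e_1\in I^{m+1}B^r$. By \eqref{ar1}, $e-e_1=D\delta$ with $\delta\in I^{m-c}B^n$. As $2(m-c)\ge m+1$, Taylor's formula gives
$$f'(a-\delta)\equiv e-D'(a)\delta\equiv e-D\delta\equiv0\pmod{I^{m+1}}.$$
Since $m-c\ge c+1$, we may replace $(a,m)$ by $(a-\delta,m+1)$ and repeat. The corrections tend to zero, and the limit is the required $a$.

\smallskip
\emph{Step 4. Conclusion.}
Lift $a$ to $\tilde a\in\wh P^n$ with $\tilde a\equiv x\pmod{\gta^{c+1}}$. The substitution $x\mapsto\tilde a$ is an endomorphism $\theta$ of $\wh P$ congruent to the identity modulo $\gta^{c+1}\subseteq\gta^2$. It induces the identity on the associated graded ring, so it is a topological automorphism. The entries of $\theta(f')$ lie in $J$ because $f'(a)=0$. Hence the entries of $\theta(f')-f$ lie in $J\cap\gta^{c+1}$. By \eqref{ar3} and Nakayama's lemma, $\theta(f')$ generates $J$. So $\theta$ induces an isomorphism $\wh P/(f')\to B$.
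\end{proof}

\subsubsection{Morphisms to $\bfQ$-varieties}

\begin{cor}\label{algcor}
Assume in addition that $X=\Spec(A)$ is generically reduced. Then there is a regular morphism from $\Spec(B)$ to a $\bfQ$-variety $Y$ such that the induced morphisms $\wh X_x\to Y$ are regular for all $x\in V(I)$.
\end{cor}
\begin{proof}
Write $C=C_0\otimes_{k_0}k$, where $k_0\subseteq k$ is a finitely generated field and $C_0$ is a finitely generated $k_0$-algebra. Then $C_0$ is a localization of a finitely generated $\bfQ$-algebra $C_1$, and $C_1\to C$ is regular. The rings $B$ and $\wh\calO_{X,x}$ are completions of $C$ and of a local ring of $C$, so they are regular over $C_1$. The scheme $\Spec(B)$ is generically reduced, being regular over $X$. By flatness, its image misses the generically non-reduced components of $\Spec(C_1)$. Let $Y$ be the complement of these components.
\end{proof}

\subsection{Independence of the morphism to a variety}

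\begin{prop}\label{compprop}
Let $Z$ be a local scheme, $Y$ a $\bfQ$-variety, and $f,g\colon Z\to Y$ two morphisms. If $f$ is regular and $g$ is formally smooth, then $f^*\calF_\bfQ(Y)=g^*\calF_\bfQ(Y)$.
\end{prop}
\begin{proof}
Since $Z$ is local, $f$ and $g$ factor through affine open subschemes $\Spec(A_1)$ and $\Spec(A_2)$ of $Y$. By Theorem~\ref{popth}, the homomorphism $A_1\otimes_\bfQ A_2\to\calO(Z)$ factors through a smooth $A_1$-algebra. This gives a $\bfQ$-variety $Y'$ and morphisms
$$u\colon Z\to Y',\qquad p,q\colon Y'\to Y$$
such that $pu=f$, $qu=g$ and $p$ is smooth.

We claim that $q$ is smooth at the image of the closed point of $Z$. With coefficients in the residue field of $Z$, the two factorizations give exact sequences
$$H_2(f)\to H_2(u)\to H_1(p),\qquad H_2(u)\to H_1(q)\to H_1(g).$$
Here $H_1(p)=0$, and $H_2(f)=H_1(g)=0$ by \eqref{vanish}. Hence $H_2(u)=0$ and $H_1(q)=0$, which proves the claim. Shrinking $Y'$, we may assume that $q$ is smooth.

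Now we use disjoint unions to keep track of empty blow ups, as in \cite[3.38]{Kol} and \cite[Lem.~2.3.1]{Tem12}. The morphisms $(p,\mathrm{id})$ and $(q,\mathrm{id})$ from $Y'\sqcup Y$ to $Y$ are smooth and surjective, so both pull $\calF_\bfQ(Y)$ back to $\calF_\bfQ(Y'\sqcup Y)$. Therefore $p^*\calF_\bfQ(Y)=q^*\calF_\bfQ(Y)$. Base changing all schemes and centers in this equality along $u$ gives the assertion.
\end{proof}

\subsection{Desingularization of small schemes}

\subsubsection{Sequences modelled on a variety}

\begin{defin}
Let $X$ be in $\QE$ and let $Y$ be a $\bfQ$-variety. An $X_\sing$-supported blow up sequence $\sigma$ of $X$, of the same length as $\calF_\bfQ(Y)$, is \emph{modelled on $Y$} if for each $x\in X_\sing$ there is a regular morphism $f_x\colon\wh X_x\to Y$ with $\sigma|_{\wh X_x}=f_x^*\calF_\bfQ(Y)$.
\end{defin}

Such a sequence is a strong desingularization, as one checks over the schemes $\wh X_x$. Its restriction to an open subscheme is again modelled on $Y$. Furthermore, for any $\bfQ$-variety $Y'$ the sequence $\calF_\bfQ(Y\sqcup Y')|_Y$ is $\calF_\bfQ(Y)$ with some empty blow ups inserted. Inserting them at the same places in $\sigma$ gives a sequence modelled on $Y\sqcup Y'$. Thus, up to equivalence, any finite number of modelled sequences are modelled on a single variety.

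\begin{lem}\label{modlem}
Let $h\colon X'\to X$ be a regular morphism in $\QE$. If sequences $\sigma$ of $X$ and $\sigma'$ of $X'$ are modelled on the same $Y$, then $\sigma'=h^*\sigma$.
\end{lem}
\begin{proof}
We compare them over $\wh X'_{x'}$ for $x'\in X'$. If $x'$ is a regular point, then so is $x=h(x')$, and all centers of both sequences are empty over $\wh X'_{x'}$. Otherwise both points are singular. Then $\sigma'$ is pulled back from $\calF_\bfQ(Y)$ by the regular morphism $f_{x'}$, and $h^*\sigma$ is pulled back by the composition
$$g\colon\wh X'_{x'}\longrightarrow\wh X_x\stackrel{f_x}{\longrightarrow}Y.$$
The first arrow is flat with regular closed fiber, since both properties survive completion. A flat local extension of a regular local ring with regular closed fiber is regular, so $g$ is formally smooth. Now apply Proposition~\ref{compprop}.
\end{proof}

\subsubsection{The functor $\calG$}

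\begin{theor}\label{smallth}
One can assign to each small scheme $X$ a strong desingularization $\calG(X)$ so that $\calG(X')\sim h^*\calG(X)$ for every regular morphism $h\colon X'\to X$ of small schemes.
\end{theor}
\begin{proof}
It suffices to find on each small $X$ a sequence $\calG(X)$ modelled on some $\bfQ$-variety. Functoriality then follows from Lemma~\ref{modlem} after passing to a common variety.

Assume first that $X=\Spec(A)$ and that $X_\sing=\Spec(A/I)$ is a variety. Let $f\colon\Spec(B)\to Y$ be as in Corollary~\ref{algcor}. The sequence $f^*\calF_\bfQ(Y)$ is supported on $\Spec(B)_\sing=V(IB)$, and we claim that it descends to $X$. Indeed, $A/I^m=B/I^mB$ for all $m$. So for any $X_i$ of finite type over $X$, base change is a bijection between the closed subschemes of $X_i$ and those of $X_i\otimes_AB$ that lie set-theoretically over $V(I)$. Blow ups commute with the flat base change $A\to B$, so the centers descend one after another. The resulting sequence of $X$ is modelled on $Y$ by the last assertion of Corollary~\ref{algcor}.

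A general small $X$ is covered by finitely many affine open subschemes of this kind. We may assume that their sequences are modelled on the same $Y$. By Lemma~\ref{modlem}, applied to identity morphisms, they are equal on the overlaps. Hence they glue to a sequence of $X$ modelled on $Y$.
\end{proof}

\section{Construction of $\calF$}\label{fsec}

\subsection{The induction}

For $X$ and $W$ in $\QE$ we write $W\prec X$ if there is an $X_\sing$-supported blow up sequence $M\longto X$ such that $W$ is a non-empty reduced closed subscheme of $M$ lying over $X_\sing$. Induction on $\prec$ will replace induction on the dimension, which may be infinite.

\begin{lem}\label{wflem}
There is no infinite chain $X^0\succ X^1\succ X^2\succ\cdots$.
\end{lem}
\begin{proof}
Assume that such a chain is given, with $X^{i+1}\subseteq M^i\longto X^i$. Identify the generic points of $M^i$ with those of $X^i$, as in \S\ref{dessec}. Every generic point of $X^{i+1}$ is a proper specialization of one of them. By K\"onig's lemma we can choose generic points $\xi_i\in X^i$ so that each $\xi_{i+1}$ is a proper specialization of $\xi_i$ in $M^i$. Their images in the noetherian scheme $X^0$ form a chain of specializations, so they are eventually equal to one point $x$. From then on, $\xi_i$ and $\xi_{i+1}$ lie in the fiber of $M^i$ over $x$, which is of finite type over $k(x)$. Thus the finite numbers $\operatorname{tr.deg}(k(\xi_i)/k(x))$ decrease strictly forever, which is absurd.
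\end{proof}

\subsection{Resolving a center before blowing it up}\label{bsec}

Let $W$ be a reduced closed subscheme of a qe scheme $M$, and assume that a strong desingularization $\calF(W)\colon W^{(s)}\longto W^{(0)}=W$ is given. Starting with $M^{(0)}=M$, let $M^{(j+1)}$ be the blow up of $M^{(j)}$ along the center of $W^{(j+1)}\to W^{(j)}$. Then $W^{(j+1)}$ embeds in $M^{(j+1)}$ as the strict transform of $W^{(j)}$, so the process can be continued. Finally, blow up $M^{(s)}$ along $W^{(s)}$. We denote this sequence of $s+1$ blow ups by $\calB(M,W)$. For $W=\emptyset$ we take it to be one empty blow up.

The construction has the following properties, where $h\colon M'\to M$ is a regular morphism of qe schemes and $W'=W\times_MM'$.

(a) The centers of $\calB(M,W)$ are regular and lie over $W$.

(b) If $W'$ is regular, then $h^*\calB(M,W)$ is equivalent to the single blow up of $M'$ along $W'$. Indeed, the first $s$ centers lie over $W_\sing$, whose preimage in $W'$ is empty.

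(c) If $\calF(W')$ is given and $\calF(W')\sim\calF(W)|_{W'}$, then $\calB(M',W')\sim h^*\calB(M,W)$. This holds because blow ups commute with flat base change.

\subsection{The main theorem}

We now prove Theorem~\ref{mainth}. Empty blow ups are allowed during the construction and are deleted at the end.

\subsubsection{Definition of $\calF(X)$}
By Lemma~\ref{wflem}, we may assume that strong desingularizations $\calF(W)$ have been defined for all $W\prec X$. We build $\calF(X)$ in rounds, starting from the sequence of length zero. Each round receives an $X_\sing$-supported sequence $M_0\longto X$ with regular centers and prolongs it.

Let $T\subseteq X_\sing$ be the image of $(M_0)_\sing$. It is closed because $M_0$ is qe and proper over $X$. Set
$$S=\coprod_t\Spec(\calO_{X,t}),\qquad Z_0=M_0\times_XS,$$
where $t$ runs over the generic points of $T$. The morphism $S\to X$ is regular, and the preimage of $T$ consists of the closed points of $S$. So $(Z_0)_\sing$ is the disjoint union of the fibers of $(M_0)_\sing$ over the points $t$, and $Z_0$ is small. Consider $\calG(Z_0)\colon Z_n\longto Z_0$. Its centers $V_i\subseteq Z_i$ lie over the closed points of $S$.

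We define $T$-supported sequences $M_{i+1}\longto M_i$ with regular centers, so that $M_i\times_XS=Z_i$ for all $i$. Given $M_i$, let $W_i$ be the closure of the image of $V_i$ in $M_i$. It lies over $T$, so either $W_i=\emptyset$ or $W_i\prec X$. Hence we can set
$$(M_{i+1}\longto M_i)=\calB(M_i,W_i).$$
By \S\ref{bsec}(a), this sequence is $T$-supported and has regular centers. By \S\ref{bsec}(b), the equality $M_{i+1}\times_XS=Z_{i+1}$ follows from
\begin{equation}\label{closure}
W_i\times_XS=V_i.
\end{equation}
Both sides of \eqref{closure} are reduced, so it suffices to compare them as sets over each $\Spec(\calO_{X,t})$. The part of $Z_i$ over this scheme is a topological subspace of $M_i$. The part of $V_i$ over $t$ is closed in this subspace, so it is the trace of its own closure. The closures of the other parts of $V_i$ lie over the other irreducible components of $T$, which do not meet $\Spec(\calO_{X,t})$. This proves \eqref{closure}.

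The output of the round is $M_n\longto M_0\longto X$. The scheme $M_n$ is regular over $X\setminus T$, where it coincides with $M_0$. It is also regular over the generic points of $T$, since $Z_n$ is regular. Thus the closed set $T$ strictly decreases in each round until it is empty. As $X$ is noetherian, this happens after finitely many rounds, and later rounds do nothing. The sequence obtained is $\calF(X)$. It satisfies (i), (ii) and (iii).

\subsubsection{Functoriality}
We prove by $\prec$-induction on $X$ that $\calF(X')\sim h^*\calF(X)$ for all regular morphisms $h\colon X'\to X$ in $\QE$. Objects of the construction for $X'$ are marked with a prime. It suffices to compare one round for $X$ with one round for $X'$, assuming that $M'_0=M_0\times_XX'$.

The singular locus of $M'_0$ is the preimage of that of $M_0$, so $T'=T\times_XX'$. By flatness, generic points of $T'$ map to generic points of $T$. Hence $h$ induces regular morphisms $S'\to S$ and $Z'_0=Z_0\times_SS'\to Z_0$. By Theorem~\ref{smallth}, $\calG(Z'_0)$ is equivalent to the pullback of $\calG(Z_0)$. Empty centers contribute only empty blow ups to a round, so we may assume that $V'_i=V_i\times_SS'$ for all $i$.

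Assume that $M'_i=M_i\times_XX'$, and set $W^*=W_i\times_XX'$. We claim that $W^*=W'_i$. The scheme $W^*$ is reduced, and $W^*\times_{X'}S'=V'_i$ by \eqref{closure}. So we only have to check that each generic point $w$ of $W^*$ lies over a generic point of $T'$. By flatness, $w$ maps to a generic point of $W_i$. The latter lies over a generic point of the reduced scheme $T$, so $W_i\to T$ is flat there. Therefore its base change $W^*\to T'$ is flat at $w$, and takes $w$ to a generic point. This proves the claim.

In particular, $W'_i\to W_i$ is regular. Either both schemes are empty, or $W_i\prec X$ and the induction hypothesis gives $\calF(W'_i)\sim\calF(W_i)|_{W'_i}$. By \S\ref{bsec}(c), $\calB(M'_i,W'_i)$ is equivalent to the pullback of $\calB(M_i,W_i)$, and so $M'_{i+1}=M_{i+1}\times_XX'$. By induction on $i$, the round for $X'$ is equivalent to the pullback of the round for $X$. This proves (iv) and completes the proof of Theorem~\ref{mainth}. \qed

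\end{document}
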